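\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the $O(m^{-1}+n^{-1})$ bound in Variance-Gamma approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sum of $r$ products of independent standardised sums, of lengths $m$ and $n$, is asymptotically Variance-Gamma distributed. Gaunt (2014) proved an explicit error bound of order $m^{-1}+n^{-1}$ for smooth test functions. We give a short, self-contained proof of this theorem, including its constants. A one-dimensional Edgeworth expansion is applied to each factor in turn, and the first order corrections then vanish under a change of sign. The bound we obtain is never larger than the original one. It needs four moments instead of six and two derivatives of the test function instead of three, and it grows like $\log r$ instead of $\sqrt r$.
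\end{abstract}

\noindent\textbf{Keywords:} Stein's method, Variance-Gamma approximation, Edgeworth expansion, rates of convergence

\noindent\textbf{AMS 2010 Subject Classification:} 60F05

\section{Introduction}

The method of Stein \cite{stein} bounds the error of a distributional approximation by means of a differential equation attached to the limit law. Gaunt \cite{gaunt14} found such an equation for the Variance-Gamma distributions and used it to study the following statistic. Let $X$ and $Y$ have mean zero and unit variance, let $X_{ik}$ and $Y_{jk}$ be mutually independent copies of $X$ and $Y$ respectively, and set
\begin{equation}\label{Wr}
W_r=\sum_{k=1}^rS_kT_k,\qquad S_k=\frac1{\sqrt m}\sum_{i=1}^mX_{ik},\qquad T_k=\frac1{\sqrt n}\sum_{j=1}^nY_{jk}.
\end{equation}
As $m,n\to\infty$, $W_r$ converges in distribution to a Symmetric Variance-Gamma random variable $V_r$. The main limit theorem of \cite{gaunt14} (Theorem 4.1 there for $r=1$, and Theorem 4.9 for general $r$) bounds $|\E h(W_r)-\E h(V_r)|$ by an explicit quantity of order $\sqrt r\,(m^{-1}+n^{-1})$. It assumes six moments and $h\in C_b^3(\mathbb R)$. The rate is faster than that of the central limit theorem for either factor, even when $X$ and $Y$ are skewed.

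The proof in \cite{gaunt14} starts from bounds on four derivatives of the solution of the Variance-Gamma Stein equation, which require long calculations with modified Bessel functions. Taylor expansions then leave three terms that appear to be too large. Each is controlled by solving a bivariate normal Stein equation with an unbounded test function, following a symmetry argument of Pickett \cite{pickett} (see also Gaunt, Pickett and Reinert \cite{gpr}). Gaunt \cite{gaunt20} later showed that the fast rate holds for general smooth even functions of independent sums, and Gaunt and Sutcliffe \cite{gs} improved the constants and moment conditions of that result. These proofs avoid Bessel functions, but they need non-uniform bounds for the solutions of two nested multivariate Stein equations. They also ask for more derivatives of $h$, so they do not recover the theorem of \cite{gaunt14}.

In this paper we prove that
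\begin{equation}\label{main}
|\E h(W_r)-\E h(V_r)|\le30\bigg(\frac{\E X^4}m+\frac{\E Y^4}n\bigg)\Big(3\|h''\|+(1+\log r)\|\tilde h\|\Big)
\end{equation}
for all $h\in C_b^2(\mathbb R)$, where $\tilde h=h-\E h(V_r)$ and $\|\cdot\|$ is the supremum norm. The bound of \cite{gaunt14} follows at once (Corollary \ref{cor}).

The idea is to treat one factor at a time. When $t$ is held fixed, $s\mapsto h(st)$ is a function of one variable whose second derivative is at most $t^2\|h''\|$ in absolute value. A univariate Edgeworth expansion therefore replaces the law of $S_1$ by the standard normal law multiplied by $1+\kappa(z^3-3z)/6$, where $\kappa=\E X^3/\sqrt m$. The same step is then applied to $T_1$. What remains is a Gaussian integral, in which the terms of order $m^{-1/2}$ and $n^{-1/2}$ are integrals of odd functions.

The tools are all known. The expansion is due to Barbour \cite{barbour86}; see Fang and Liu \cite{fl} for a statement in the form used here. The cancellation of odd Edgeworth terms in symmetric problems is classical (see Hall \cite{hall}), and parity is also the source of the fast rate in \cite{pickett,gaunt14,gaunt20}. The passage to general $r$ is a replacement argument in the manner of Lindeberg \cite{lindeberg}. Our contribution is to combine them so that no multivariate or Variance-Gamma Stein equation, and no non-uniform estimate, is needed. We prove the expansion in full, and use no result of \cite{gaunt14}.

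Section 2 recalls the limit distribution. Section 3 contains two lemmas on normal approximation in one dimension. In Section 4 we prove (\ref{main}), deduce the theorem of \cite{gaunt14}, and return to its application to binary sequences. Appendix A lists the Gaussian formulas that we use.

Throughout, $Z,Z_1,Z_1',Z_2,Z_2',\ldots$ are independent standard normal random variables, independent of all else, and $H(x)=x^3-3x$. The class $C_b^k(\mathbb R)$ consists of the functions whose derivatives of orders $0,\ldots,k$ are continuous and bounded, and $C_b^\infty(\mathbb R)=\bigcap_kC_b^k(\mathbb R)$.

\section{The Symmetric Variance-Gamma distributions}

\begin{definition}
For a positive integer $r$, the distribution $\mathrm{VG}_1(r,0,1,0)$ is the one with density
\begin{equation}\label{pdf}
\frac1{\sqrt\pi\,\Gamma(r/2)}\bigg(\frac{|x|}2\bigg)^{\nu}K_\nu(|x|),\qquad \nu=\frac{r-1}2,
\end{equation}
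where $K_\nu$ is the modified Bessel function of the second kind.
\end{definition}

We need only the following standard representations (see Barndorff-Nielsen et al.\ \cite{bks}). Let $\chi_r$ be independent of $Z$ and distributed as the square root of a chi-square variable with $r$ degrees of freedom.

\begin{proposition}\label{rep}
The random variables $V_r=\sum_{k=1}^rZ_kZ_k'$ and $\chi_rZ$ both have the $\mathrm{VG}_1(r,0,1,0)$ distribution.
\end{proposition}

\begin{proof}
Given $Z_1',\ldots,Z_r'$, the variable $V_r$ is centred normal with variance $\sum_k(Z_k')^2$. Hence it has the law of $\chi_rZ$, whose density is
\[
\frac1{\sqrt{2\pi}\,2^{r/2}\Gamma(r/2)}\int_0^\infty v^{\nu-1}e^{-(v+x^2/v)/2}\,\mathrm dv.
\]
The integral equals $2|x|^\nu K_\nu(|x|)$ by \cite[10.32.10]{nist}, which gives (\ref{pdf}).
\end{proof}

\section{Stein's method for a single sum}

\subsection{Smoothness estimates for the normal Stein equation}

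The formula for $f$ below comes from Barbour \cite{barbour90}. Daly \cite{daly} proved (\ref{factor}) with the constant $2$. The constant $4$ is enough for us and has a quick proof by the iterative technique of D\"obler, Gaunt and Vollmer \cite{dgv}; compare \cite[Section 2]{gs}.

\begin{lemma}\label{solution}
Let $g\in C_b^\infty(\mathbb R)$ and $f(x)=-\int_0^1\E g'(tx+\sqrt{1-t^2}\,Z)\,\mathrm dt$. Then $f\in C_b^\infty(\mathbb R)$ and
\begin{align}
f'(x)-xf(x)&=g(x)-\E g(Z),\label{steineq}\\
\E f''(Z)&=-\tfrac13\E[H(Z)g(Z)],\label{mean}\\
\|f^{(k+1)}\|&\le4\|g^{(k)}\|,\qquad k\ge1.\label{factor}
\end{align}
\end{lemma}

\begin{proof}
Write $Z_{t,x}=tx+\sqrt{1-t^2}\,Z$. For $k\ge1$,
\begin{equation}\label{deriv}
f^{(k-1)}(x)=-\int_0^1t^{k-1}\E g^{(k)}(Z_{t,x})\,\mathrm dt,\qquad\text{so}\qquad k\|f^{(k-1)}\|\le\|g^{(k)}\|.
\end{equation}
By (\ref{ibp}), $\frac{\mathrm d}{\mathrm dt}\E g(Z_{t,x})=x\E g'(Z_{t,x})-t\E g''(Z_{t,x})$, and integrating over $(0,1)$ gives (\ref{steineq}). Since $tZ_1+\sqrt{1-t^2}\,Z$ is standard normal, (\ref{deriv}) yields $\E f''(Z)=-\frac13\E g^{(3)}(Z)$, which is (\ref{mean}) by (\ref{ibp}).

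Differentiating (\ref{steineq}) $k$ times shows that $u=f^{(k)}$ satisfies $u'-xu=\psi$, where $\psi=g^{(k)}+kf^{(k-1)}$. By (\ref{deriv}), $\|\psi\|\le2\|g^{(k)}\|$. As $u$ is bounded, for $x>0$ we have
\[
|xu(x)|=xe^{x^2/2}\bigg|\int_x^\infty\psi(y)e^{-y^2/2}\,\mathrm dy\bigg|\le\|\psi\|e^{x^2/2}\int_x^\infty ye^{-y^2/2}\,\mathrm dy=\|\psi\|.
\]
For $x<0$, integrate over $(-\infty,x)$ instead. Thus $\|u'\|\le2\|\psi\|\le4\|g^{(k)}\|$.
\end{proof}

\subsection{An Edgeworth expansion}

The next lemma is Barbour's expansion \cite{barbour86} with an explicit constant.

\begin{lemma}\label{edge}
Let $X_1,\ldots,X_m$ be independent copies of $X$, where $\E X=0$, $\E X^2=1$ and $\E X^4<\infty$. Put $S=m^{-1/2}\sum_iX_i$, $a=\E X^4/m$, $\kappa=\E X^3/\sqrt m$ and $p=1+\kappa H/6$. Then $\kappa^2\le a$ and, for $g\in C_b^\infty(\mathbb R)$,
\[
|\E g(S)-\E[g(Z)p(Z)]|\le17a\|g''\|.
\]
\end{lemma}

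\begin{proof}
Let $\xi=X_1/\sqrt m$, $S'=S-\xi$ and $\beta=m\E|\xi|^3$. Then $\E\xi=0$, $m\E\xi^2=1$, $m\E\xi^3=\kappa$ and $m\E\xi^4=a$. By H\"older's inequality,
\[
\E|\xi|\le\beta,\qquad\E\xi^2\le a,\qquad|\kappa|\le\beta\le\sqrt a.
\]
With $f$ as in Lemma \ref{solution}, equation (\ref{steineq}) and the exchangeability of the $X_i$ give
\[
D(g):=\E g(S)-\E g(Z)=\E f'(S'+\xi)-m\E[\xi f(S'+\xi)].
\]
We expand both terms about $S'$, which is independent of $\xi$. The contributions $\E f'(S')$ cancel. Taking the remainders in terms of $f''$, and then in terms of $f^{(3)}$, we obtain
\begin{align}
|D(g)|&\le\|f''\|\big(\E|\xi|+\tfrac12\beta\big)\le6\beta\|g'\|,\label{first}\\
\big|D(g)+\tfrac\kappa2\E f''(S')\big|&\le\|f^{(3)}\|\big(\tfrac12\E\xi^2+\tfrac16a\big)\le\tfrac23a\|f^{(3)}\|,\label{second}
\end{align}
where (\ref{first}) uses (\ref{factor}) with $k=1$. Now apply (\ref{first}) with $f''$ in place of $g$:
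\[
|\E f''(S')-\E f''(Z)|\le\|f^{(3)}\|\E|\xi|+|D(f'')|\le7\beta\|f^{(3)}\|.
\]
Combining this with (\ref{second}), $|\kappa|\beta\le a$ and (\ref{factor}) gives
\[
\big|D(g)+\tfrac\kappa2\E f''(Z)\big|\le\big(\tfrac23+\tfrac72\big)a\|f^{(3)}\|\le\tfrac{50}3a\|g''\|.
\]
By (\ref{mean}), the left-hand side is $|\E g(S)-\E[g(Z)p(Z)]|$.
\end{proof}

\section{Limit theorems for Symmetric Variance-Gamma distributions}

In this section $W_r$ is given by (\ref{Wr}), $V_r$ is as in Proposition \ref{rep}, and
\[
a=\frac{\E X^4}m<\infty,\qquad b=\frac{\E Y^4}n<\infty.
\]

\subsection{The case $r=1$}

\begin{theorem}\label{one}
For $h\in C_b^2(\mathbb R)$,
\[
|\E h(W_1)-\E h(V_1)|\le30(a+b)\|h''\|.
\]
\end{theorem}

\begin{proof}
Write $W_1=ST$, and recall that $V_1$ has the law of $Z_1Z_2$. Replacing $h$ by $x\mapsto\E h(x+\delta Z)$ and letting $\delta\to0$, we may assume that $h\in C_b^\infty(\mathbb R)$. Put
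\[
\rho(w)=h(w)-h(0)-wh'(0),\qquad\text{so that}\qquad|\rho(w)|\le\tfrac12\|h''\|w^2.
\]
Both $W_1$ and $V_1$ have mean zero and unit variance, so the error equals $|\E\rho(W_1)-\E\rho(V_1)|\le\|h''\|$. We may therefore also assume that $a\le1$, and hence that $|\kappa|\le1$.

\emph{Part I: Two expansions.} Let $\kappa$ and $p$ be as in Lemma \ref{edge}, and let $\lambda=\E Y^3/\sqrt n$ and $q=1+\lambda H/6$ be their analogues for $T$. Condition on $T$ and apply the lemma to $s\mapsto h(sT)$. Since $\E T^2=1$,
\begin{equation}\label{stepS}
\big|\E h(ST)-\E[h(Z_1T)p(Z_1)]\big|\le17a\|h''\|.
\end{equation}
Next condition on $Z_1$ and apply the lemma to $t\mapsto h(Z_1t)$:
\begin{equation}\label{stepT}
\big|\E[h(Z_1T)p(Z_1)]-\E[h(Z_1Z_2)p(Z_1)q(Z_2)]\big|\le17b\|h''\|\,\E[Z^2|p(Z)|].
\end{equation}
By (\ref{herm}), $\E[Z^2|p(Z)|]\le1+\sqrt{18}/6<1.71$.

\emph{Part II: Symmetry.} The map $(Z_1,Z_2)\mapsto(-Z_1,-Z_2)$ preserves the joint law and the product $Z_1Z_2$, while $H$ is odd. Thus $\E[h(Z_1Z_2)H(Z_i)]=0$ for $i=1,2$, and
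\[
\E[h(Z_1Z_2)p(Z_1)q(Z_2)]-\E h(Z_1Z_2)=\frac{\kappa\lambda}{36}\E[h(Z_1Z_2)H(Z_1)H(Z_2)].
\]
As $\E H(Z)=\E[ZH(Z)]=0$, we may replace $h$ by $\rho$ on the right. By (\ref{herm}), the right-hand side is then at most
\begin{equation}\label{cross}
\frac{|\kappa\lambda|}{72}\|h''\|\big(\E[Z^2|H(Z)|]\big)^2\le\frac{|\kappa\lambda|}4\|h''\|\le\frac{a+b}8\|h''\|
\end{equation}
in absolute value. Add (\ref{stepS}), (\ref{stepT}) and (\ref{cross}), and note that $17\times1.71+\frac18<30$.
\end{proof}

\subsection{Extension to general $r$}

We replace the products $S_kT_k$ by their limits one at a time. Those already replaced smooth the test function.

\begin{theorem}\label{many}
For every $r\ge1$ and $h\in C_b^2(\mathbb R)$, with $\tilde h=h-\E h(V_r)$,
\[
|\E h(W_r)-\E h(V_r)|\le30(a+b)\Big(3\|h''\|+(1+\log r)\|\tilde h\|\Big).
\]
\end{theorem}

\begin{proof}
Let $V_0=0$, $h_k(x)=\E h(x+V_k)$ and $R_k=\sum_{k<l\le r}S_lT_l$. Telescoping the sequence $\E h(V_k+R_k)$, $0\le k\le r$, gives
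\[
\E h(W_r)-\E h(V_r)=\sum_{k=1}^r\E\big[h_{k-1}(S_kT_k+R_k)-h_{k-1}(Z_kZ_k'+R_k)\big].
\]
Conditioning on $R_k$ and applying Theorem \ref{one} to each term, we get
\[
|\E h(W_r)-\E h(V_r)|\le30(a+b)\sum_{k=0}^{r-1}\|h_k''\|.
\]
For $k=0,1,2$ we use $\|h_k''\|\le\|h''\|$. For $k\ge3$, Proposition \ref{rep} and (\ref{ibp}) give
\[
h_k''(x)=\E h''(x+\chi_kZ)=\E\big[\chi_k^{-2}(Z^2-1)\tilde h(x+\chi_kZ)\big],
\]
so that $\|h_k''\|\le\|\tilde h\|/(k-2)$ by (\ref{chi}). Finally, $\sum_{3\le k<r}(k-2)^{-1}\le1+\log r$.
\end{proof}

We can now deduce Theorems 4.1 and 4.9 of \cite{gaunt14}. The quantities $M^k$ below are the explicit bounds given for $M^k_{r,1}(h)$ in Theorem 3.6 of that paper.

\begin{corollary}[Gaunt \cite{gaunt14}]\label{cor}
Suppose that $X$ and $Y$ have finite sixth moments and that $h\in C_b^3(\mathbb R)$. Then, for every $r\ge1$,
\begin{equation}\label{old}
|\E h(W_r)-\E h(V_r)|\le r\big(\gamma_1M^2+\gamma_2M^3+\gamma_3M^4\big),
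\end{equation}
where, with $c_r=\sqrt{\pi/(2r)}+1/r$,
\begin{align*}
M^2&=c_r\big(3\|h'\|+4\|\tilde h\|\big),\\
M^3&=c_r\big(5\|h''\|+18\|h'\|+19\|\tilde h\|\big),\\
M^4&=c_r\big(8\|h^{(3)}\|+52\|h''\|+124\|h'\|+124\|\tilde h\|\big),\\
\gamma_1&=\tfrac{10}n|\E Y^3|\E|Y|^3+\tfrac{11}{\sqrt{mn}}|\E X^3|\E Y^4,\\
\gamma_2&=\tfrac9m\E X^4\E Y^4+\tfrac{30}n|\E Y^3|\E Y^4+\tfrac{85}{\sqrt{mn}}|\E X^3|\E|Y|^5+\tfrac{46}{\sqrt{mn}}\E|X|^3|\E Y^3|\E Y^4,\\
\gamma_3&=\tfrac1n\E X^4\E Y^4(1+15|\E Y^3|)+\tfrac{284}m|\E X^3|\E|X|^3\E Y^6+\tfrac{148}n\E X^4|\E Y^3|\E|Y|^5\\
&\quad+\tfrac{135}{\sqrt{mn}}|\E X^3|\E X^4\E|Y|^3+\tfrac{248}{\sqrt{mn}}\E X^4|\E Y^3|.
\end{align*}
\end{corollary}

\begin{proof}
All terms are non-negative, and $\E X^4,\E Y^4\ge1$, so $\gamma_2\ge9a$ and $\gamma_3\ge b$. Also $rc_r=1+\sqrt{\pi r/2}\ge\max\{2,\sqrt r\}$. The right-hand side of (\ref{old}) is therefore at least
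\[
rc_r(a+b)\big(45\|h''\|+124\|\tilde h\|\big)\ge(a+b)\big(90\|h''\|+124\sqrt r\,\|\tilde h\|\big).
\]
Since $1+\log r\le2\sqrt r$, this is at least the bound of Theorem \ref{many}.
\end{proof}

\begin{remark}
The factor $t^2$ in the second derivative of $s\mapsto h(st)$ is the reason that a bivariate treatment needs non-uniform estimates. Here it is a constant during each application of Lemma \ref{edge}, and is integrated only afterwards. This is also why no moment beyond the fourth appears.
\end{remark}

\subsection{Application: binary sequence comparison}

Consider two independent sequences of $m$ and $n$ independent fair bits, coded as $X_i,Y_j\in\{-1,1\}$. For words of length one, the $D_2$ statistic studied in \cite[Section 4.3]{gaunt14} is the number of pairs $(i,j)$ with $X_i=Y_j$.

\begin{corollary}
Let $W=(2D_2-mn)/\sqrt{mn}$. For $h\in C_b^2(\mathbb R)$,
\[
|\E h(W)-\E h(V_1)|\le30\bigg(\frac1m+\frac1n\bigg)\|h''\|.
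\]
\end{corollary}

\begin{proof}
We have $D_2=\frac12\sum_{i,j}(1+X_iY_j)$, so $W=W_1$. Apply Theorem \ref{one} with $\E X^4=\E Y^4=1$.
\end{proof}

\appendix
\section{Elementary Gaussian formulas}

Integration by parts gives
\begin{equation}\label{ibp}
\begin{gathered}
\E g'(Z)=\E[Zg(Z)],\qquad\E g''(Z)=\E[(Z^2-1)g(Z)],\\
\E g^{(3)}(Z)=\E[H(Z)g(Z)],
\end{gathered}
\end{equation}
for $g$ in $C_b^1(\mathbb R)$, $C_b^2(\mathbb R)$ and $C_b^3(\mathbb R)$ respectively. From $\E Z^4=3$ and $\E Z^6=15$ we have $\E[ZH(Z)]=0$ and $\E[H(Z)^2]=6$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{herm}
\E[Z^2|H(Z)|]\le\sqrt{18}.
\end{equation}
Finally, if $\phi$ is the standard normal density, then $(x\phi(x))'=(1-x^2)\phi(x)$. This and the chi-square density give
\begin{equation}\label{chi}
\E|Z^2-1|=4\phi(1)<1,\qquad\E\chi_k^{-2}=\frac1{k-2}\quad(k\ge3).
\end{equation}

\end{document}
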